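\documentclass[reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ve}{\varepsilon}
\newcommand{\Cr}{\mathcal{C}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{Step}{Step}[section]

\begin{document}

\title[Moser-Trudinger critical points: a short proof]{A short proof of existence and compactness for critical points of the Moser-Trudinger functional on closed surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
De Marchis, Malchiodi, Martinazzi and Thizy proved that, on a closed surface, the positive critical points of $\int_\Sigma(e^{u^2}-1)f\,dv_{g_0}$ under the constraint $\|u\|_{H^1}^2=\beta$ form a non-empty compact set for every $\beta>0$. We give a short proof of this theorem and of its counterpart for $e^{u^p}$, $1\le p<2$. It uses no comparison with radial solutions. A one-sided Harnack inequality for $u^p$ and a local Pohozaev identity give the quantization of the energy. The same identity, combined with H\"older's inequality, shows that for $p>1$ blow-up can only approach the levels $4\pi k$ from above.
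\end{abstract}

\maketitle

\section*{Introduction}

Let $(\Sigma,g_0)$ be a smooth, closed, connected surface and let $f$ be a smooth positive function on it. On $H^1=H^1(\Sigma)$ we use the norm
$$\|u\|^2=\int_\Sigma\left(|\nabla u|_{g_0}^2+u^2\right)dv_{g_0}\,.$$
The Moser-Trudinger inequality \cite{Tr,Mo,Fo}, in the form due to Li \cite{Li}, states that
\begin{equation}\tag{$MT$}\label{MT}
\sup_{\|u\|^2\le 4\pi}\int_\Sigma e^{u^2}f\,dv_{g_0}<+\infty\,.
\end{equation}
For $\beta>0$, let $\Cr_{2,\beta}$ be the set of positive critical points of
$$F(u)=\int_\Sigma\big(e^{u^2}-1\big)f\,dv_{g_0}\quad\text{on}\quad\mathcal E_\beta=\{u\in H^1:\|u\|^2=\beta\}\,.$$
When $\beta>4\pi$, the functional $F$ is unbounded on $\mathcal E_\beta$. On planar domains, critical points for $\beta$ slightly above $4\pi$ were found in \cite{St1,LRS}. To reach every $\beta$ on a surface, De Marchis, Malchiodi, Martinazzi and Thizy \cite{DMMT} introduced the subcritical functionals
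$$I_{p,\beta}(u)=\frac{2-p}{2}\left(\frac{p\|u\|^2}{2\beta}\right)^{\frac p{2-p}}-\ln\int_\Sigma\big(e^{u_+^p}-1\big)f\,dv_{g_0}\,,\qquad 1\le p<2\,,$$
with value $+\infty$ when $u\le0$. Let $\Cr_{p,\beta}$ be the set of positive critical points of $I_{p,\beta}$, and let $\N^\star=\{1,2,\dots\}$. The purpose of this paper is to give a short proof of their two main results.

\begin{thm}[\cite{DMMT}]\label{ThmSub}
Suppose that $p\in(1,2)$ and $\beta>0$, or that $p=1$ and $\beta\in(0,\infty)\setminus4\pi\N^\star$. Then $\Cr_{p,\beta}$ is non-empty and compact in $C^2$.
\end{thm}

\begin{thm}[\cite{DMMT}]\label{ThmMain}
For every $\beta>0$, the set $\Cr_{2,\beta}$ is non-empty and compact in $C^2$.
\end{thm}

We keep the three-part plan of \cite{DMMT}. A minmax argument gives solutions for $p\in(1,2)$ and almost every $\beta$ (Theorem \ref{ThmVar}). Blow-up forces $\beta\to4\pi N$ for some $N\in\N^\star$ (Theorem \ref{ThmQuant}). If $p$ stays away from $1$, this limit is approached strictly from above (Theorem \ref{ThmAbove}).

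The difficulty lies in the last two parts. Building on \cite{Dr,Ya,DT}, the proof in \cite{DMMT} compares the solution near each concentration point with a radial solution of the same equation. It then uses the kernel of the linearized Liouville operator, a balancing condition, and a separate analysis of the region between the bubbles. The sign of $\beta-4\pi N$ is read off from an explicit higher order expansion of the radial solution, as in \cite{MM,MaMa}. Radial comparison remains the main local tool in the later works \cite{ChLi,HWZ}.

None of these steps is needed here. Let us describe what replaces them when $p=2$, ignoring error terms. The equation then has right-hand side $2uP$, where $P=\lambda e^{u^2}$. On a small disc $D$ around a concentration point of height $\gamma$, the Pohozaev identity says that the mass $M=\int_D2uP$ satisfies
\begin{equation}\label{Idea}
M^2=8\pi\int_DP\,.
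\end{equation}
We use \eqref{Idea} in three ways.
\begin{itemize}
\item Since $u\ge(1-o(1))\gamma$ in $D$, it gives $M\le(1+o(1))4\pi/\gamma$. This leaves no room in $D$ for a second bubble of comparable mass.
\item Since $u\le\gamma$ in $D$, it gives $M\ge4\pi/\gamma$. This bounds the circular means of $u$ from above at all larger radii. A Harnack inequality turns that bound into a pointwise one, which leaves no energy outside the bubbles.
\item By the Cauchy-Schwarz inequality, $M^2\le2\int_DP\cdot\int_D2u^2P$. So the energy $\int_D2u^2P$ is at least $4\pi$, and the excess is the variance of $u$ for the measure $P\,dv$, suitably normalized.
\end{itemize}
For the last point, \eqref{Idea} must hold up to a high negative power of $\gamma$. Crude decay estimates already give this.

\begin{rem}
Several ingredients come from earlier work. The minmax scheme on barycenters is that of Djadli and Malchiodi \cite{DM}, used with Struwe's monotonicity trick \cite{St2} as in \cite{DMMT}; we only shorten its implementation. Lemma \ref{LemConc} is a version of the improved inequality of Chen and Li \cite{CL2}. The selection of concentration points is Druet's \cite{Dr}. The idea of playing a logarithmic bound on circular means against the positivity of $u$ appears in \cite{DMMT}. Pohozaev identities are a classical tool for quantization in Liouville equations, see for instance \cite{BT}, and we derive ours by symmetrizing the Green kernel, see for instance \cite{OS}. For the Moser-Trudinger equation they are used, alongside radial comparison, in \cite{ChLi} to exclude clusters at conical points and in \cite{HWZ} to bound the mass and the energy. What we have not found elsewhere is that Lemmas \ref{LemHarnack} and \ref{LemPoh} can replace the radial analysis entirely, including the energy expansion.
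\end{rem}

\begin{rem}
Besides standard elliptic theory, we quote \eqref{MT}, the classification of solutions of the Liouville equation, the deformation lemma, and two topological facts on barycenters. Each is stated where it is used. No result of \cite{DMMT}, and no other blow-up result, is assumed.
\end{rem}

\section*{Preliminaries}

As in \cite{DMMT}, we absorb the weight by setting $g=fg_0$, $h=1/f$ and $L=\Delta_g+h$, where $\Delta_g$ is the nonnegative Laplacian. Then $\|u\|^2=\int_\Sigma(|\nabla u|_g^2+hu^2)\,dv_g$. From now on, the distance $d$, the balls $B_r$ and all integrals over subsets of $\Sigma$ refer to $g$. We write
$$\theta=\frac{2(p-1)}p\in[0,1]\,,\qquad\text{so that}\qquad1-\theta=\frac{2-p}p\,.$$
For every $p\in[1,2]$, the set $\Cr_{p,\beta}$ consists of the smooth functions $u$ such that, for some $\lambda>0$,
\begin{gather}
Lu=\lambda pu^{p-1}e^{u^p}\,,\qquad u>0\,,\label{Eq}\\
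\beta=\frac{\lambda p^2}2\left(\int_\Sigma\big(e^{u^p}-1\big)\right)^{1-\theta}\left(\int_\Sigma u^pe^{u^p}\right)^{\theta}.\label{Beta}
\end{gather}
Indeed, \eqref{Eq} gives $\|u\|^2=\lambda p\int_\Sigma u^pe^{u^p}$. For $p=2$, \eqref{Beta} is therefore the constraint. For $p<2$, it is equivalent to the relation
$$\frac{\lambda p^2}{2\beta}\left(\frac{p\|u\|^2}{2\beta}\right)^{\frac{2p-2}{2-p}}\int_\Sigma\big(e^{u^p}-1\big)=1$$
obtained by differentiating $I_{p,\beta}$. Weak solutions are smooth: by \eqref{MT} the right-hand side of \eqref{Eq} lies in every $L^s$, $s<\infty$, so $u$ is continuous, it is bounded away from zero by the maximum principle, and Schauder theory applies.

Translating and dilating the charts of a finite isothermal atlas, we find $r_0\in(0,1)$ and, for each $a\in\Sigma$, a coordinate $z$ centered at $a$, with range $\{|z|<2r_0\}$, such that
$$g=V|dz|^2\,,\quad V(0)=1\,,\quad|\nabla V|\le C\,,\quad\tfrac12|z(x)-z(y)|\le d(x,y)\le2|z(x)-z(y)|\,.$$
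We write $D_r(a)=\{|z|<r\}$. The Green function $G$ of $L$ is symmetric, has a positive lower bound, and satisfies
\begin{equation}\label{Green}
\Big|G(x,y)-\frac1{2\pi}\ln\frac1{d(x,y)}\Big|\le C\,,\qquad|\nabla_xG(x,y)|\le\frac C{d(x,y)}\,.
\end{equation}
In each of our charts, $G(x,y)+\frac1{2\pi}\ln|z(x)-z(y)|$ and its gradient are uniformly bounded, by $W^{2,s}$ estimates. After decreasing $r_0$, we also have
\begin{equation}\label{GreenLow}
G(a,\cdot)\ge\frac1{2\pi}\ln\frac{r_0}{|z|}\quad\text{in }D_{r_0}(a)\,.
\end{equation}

\section{Variational part}

\begin{thm}\label{ThmVar}
Let $p\in(1,2)$. Then $\Cr_{p,\beta}\ne\emptyset$ for almost every $\beta>0$.
\end{thm}

In this section $p\in(1,2)$ is fixed and $q=p/(2-p)$. We write $I_\beta=I_{p,\beta}=\beta^{-q}E-\ln Z$, where
$$E(u)=\frac{2-p}2\Big(\frac{p\|u\|^2}2\Big)^q\,,\qquad Z(u)=\int_\Sigma\big(e^{u_+^p}-1\big)\,.$$
Young's inequality gives $|v|^p\le4\pi v^2/\|v\|^2+(4\pi)^{-q}E(v)$, so \eqref{MT} implies
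\begin{equation}\label{MTp}
\ln\int_\Sigma e^{|v|^p}\le(4\pi)^{-q}E(v)+C\,.
\end{equation}
In particular, $e^{|v|^p}$ is bounded in every $L^s$, $s<\infty$, on bounded subsets of $H^1$. By Vitali's theorem, $Z$ is of class $C^1$, and both $Z$ and $Z'$ map weakly convergent sequences to convergent ones.

We give the space of probability measures on $\Sigma$ the Kantorovich-Rubinstein distance, which induces weak convergence. When $Z(u)>0$, the probability measure $\sigma_u=Z(u)^{-1}(e^{u_+^p}-1)\,dv_g$ depends continuously on $u$. Let $\Sigma_k$ be the set of probability measures supported on at most $k$ points, so that $\Sigma_0=\emptyset$. For $k\ge1$ we use two known facts.
\begin{itemize}
\item The space $\Sigma_k$ is not contractible \cite{Ma,KK}.
\item For some $\ve_0>0$, there is a continuous retraction $\mathcal R$ of the $\ve_0$-neighborhood $U_k$ of $\Sigma_k$ onto $\Sigma_k$ \cite[Proposition 2.2]{BJMR}.
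\end{itemize}

\begin{lem}\label{LemConc}
If $\beta<4\pi(k+1)$ and $I_\beta(u_n)\to-\infty$, then a subsequence of $\sigma_{u_n}$ converges to an element of $\Sigma_k$. In particular, $I_\beta$ is bounded below if $\beta<4\pi$.
\end{lem}

\begin{proof}
We have $Z(u_n)\to\infty$, hence $a_n:=\|u_n\|\to\infty$. Let $v_n=(u_n-a_n^{3/2})_+$. Then $\int v_n^2\le a_n^{-3}\int u_n^4=o(a_n^2)$. Along a subsequence, $\sigma_{u_n}$ converges, and $a_n^{-2}|\nabla v_n|^2dv_g$ converges to a measure $\omega$ of mass at most $1$. There are at most $k$ points $x$ with $\omega(\{x\})\ge4\pi/\beta$.

Let $x$ be any other point. Choose $\ve>0$ and a cut-off $\chi\ge0$, equal to $1$ in a neighborhood $B$ of $x$, such that $(1+\ve)^{2/p}\int\chi^2d\omega<4\pi/\beta$. We have
$$\|\chi v_n\|^2=\Big(\int\chi^2d\omega+o(1)\Big)a_n^2\,,\qquad(u_n)_+^p\le(1+\ve)(\chi v_n)^p+C_\ve a_n^{3p/2}\quad\text{in }B\,.$$
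Since $3p/2<2q$, applying \eqref{MTp} to $(1+\ve)^{1/p}\chi v_n$ gives $\kappa<1$ such that, for large $n$,
$$\ln\int_Be^{(u_n)_+^p}\le\kappa\beta^{-q}E(u_n)\le\kappa\ln Z(u_n)\,.$$
Thus $\sigma_{u_n}(B)\to0$, and $x$ is not in the support of the limit.
\end{proof}

For $\ell$ large, $y\in\Sigma$ and $\sigma\in\Sigma_k$, set
$$\psi_y=\min\Big\{\ell,\ \ln_+\frac1{\ell\,d(\cdot,y)}\Big\}\,,\quad\varphi_\sigma=\ln\int_\Sigma e^{\psi_y}d\sigma(y)\,,\quad\Phi(\sigma)=\Big(\frac4p\Big)^{\frac1p}\ell^{\frac1p-1}\varphi_\sigma\,.$$
The map $y\mapsto e^{\psi_y}$ is continuous into $H^1$, and $e^{\psi_y}\ge1$. Hence $\Phi:\Sigma_k\to H^1$ is continuous.

\begin{lem}\label{LemTest}
Let $k\ge1$ and $\beta>4\pi k$. Then $\max_{\Sigma_k}I_\beta\circ\Phi\to-\infty$ as $\ell\to\infty$. For $\ell$ large, the map $\sigma\mapsto\mathcal R(\sigma_{\Phi(\sigma)})$ is homotopic to the identity of $\Sigma_k$.
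\end{lem}

\begin{proof}
We have $0\le\varphi_\sigma\le\max_y\psi_y$ and $|\nabla\varphi_\sigma|\le\max_y|\nabla\psi_y|$, where $y$ ranges over the support of $\sigma$. Since $\|\psi_y\|^2=(2\pi+o(1))\ell$, we get $\|\varphi_\sigma\|^2\le(2\pi k+o(1))\ell$. Some atom of $\sigma$ has weight at least $1/k$, so $\varphi_\sigma\ge\ell-\ln k$ on a ball of radius $e^{-\ell}/\ell$. Therefore $\ln Z(\Phi(\sigma))\ge(4/p-2+o(1))\ell$, and
$$I_\beta(\Phi(\sigma))\le\Big(\frac4p-2\Big)\Big(\Big(\frac{4\pi k}\beta\Big)^q-1+o(1)\Big)\ell\longrightarrow-\infty$$
uniformly in $\sigma$. Every measure on the segment from $\sigma$ to $\sigma_{\Phi(\sigma)}$ is carried by the $1/\ell$-neighborhood of the support of $\sigma$, so it lies within $1/\ell$ of $\Sigma_k$. Composing this segment with $\mathcal R$ gives the homotopy.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmVar}]
It is enough to consider $\beta$ in an interval $(\beta_1,\beta_2)$ with $4\pi k<\beta_1<\beta_2<4\pi(k+1)$ and $k\ge0$. Note that $I_\beta$ decreases with $\beta$.

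Let $k\ge1$. By Lemma \ref{LemConc}, there is $b$ such that $I_{\beta_2}(u)\le-b$ implies $\sigma_u\in U_k$. Fix $\ell$ so large that $I_{\beta_1}\circ\Phi\le-b-1$ and that the homotopy of Lemma \ref{LemTest} exists. Let $\Gamma$ be the set of continuous maps from the cone over $\Sigma_k$ to $H^1$ that equal $\Phi$ on the base, and let
$$c(\beta)=\inf_{\eta\in\Gamma}\max I_\beta\circ\eta\,.$$
The extension $(1-\tau)\Phi+\tau$ shows that $c(\beta)<\infty$. Also $c(\beta)\ge-b$, since otherwise $\mathcal R(\sigma_{\eta(\cdot)})$ would give a contraction of $\Sigma_k$ for some $\eta\in\Gamma$. If $k=0$, we take the cone to be a point, so that $c(\beta)=\inf I_\beta$, which is finite by Lemma \ref{LemConc}.

The function $c$ is monotone, hence differentiable almost everywhere. Let $\beta$ be a point of differentiability and write $c=c(\beta)$. For small $\delta>0$, choose $\eta_\delta\in\Gamma$ with $\max I_{\beta-\delta}\circ\eta_\delta\le c+C\delta$. If $u$ is in the image of $\eta_\delta$ and $I_\beta(u)\ge c-\delta$, then
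$$\big((\beta-\delta)^{-q}-\beta^{-q}\big)E(u)=I_{\beta-\delta}(u)-I_\beta(u)\le(C+1)\delta\,.$$
Hence $\|u\|\le R$, with $R$ independent of $\delta$.

Suppose that, for some $\ve\in(0,1/2)$, we have $\|I_\beta'\|\ge8\ve$ on the set $\{\|u\|\le R+2,\ |I_\beta-c|\le2\ve\}$. We apply the deformation lemma \cite[Lemma 2.3]{Wi} to $I_\beta$, smoothly truncated above the level $c+1$ so as to be $C^1$ on all of $H^1$. It gives a continuous map $\Psi:H^1\to H^1$ that does not increase $I_\beta$, is the identity where $|I_\beta-c|>2\ve$, and sends $\{\|u\|\le R,\ I_\beta\le c+\ve\}$ into $\{I_\beta\le c-\ve\}$. For small $\delta$ we then have $\Psi\circ\eta_\delta\in\Gamma$ and $\max I_\beta\circ\Psi\circ\eta_\delta\le c-\delta$, which is absurd.

So there is a bounded sequence with $I_\beta(u_n)\to c$ and $I_\beta'(u_n)\to0$, and we may assume that $u_n\rightharpoonup u$. Then $Z(u)=\lim Z(u_n)\ge e^{-c}$, so $u\ne0$ and $\|u_n\|$ stays away from zero. As $Z'(u_n)/Z(u_n)$ converges, so does $\|u_n\|^{2q-2}u_n$, and thus $u_n\to u$ in $H^1$. The limit is a critical point and solves $Lu=\lambda pu_+^{p-1}e^{u_+^p}$ with $\lambda>0$. Since $G>0$, it is positive.
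\end{proof}

\section{Two estimates for solutions of bounded energy}

Let $p\in[1,2]$ and $u\in\Cr_{p,\beta}$. In this section, constants depend only on $(\Sigma,g,h)$ and on an upper bound for $\beta$. Set
$$w=u^p\,,\qquad P=\lambda e^w\,,\qquad Q=pu^{p-1}P\,,\qquad\rho=pu^{p-1}Q=\lambda p^2w^\theta e^w\,,$$
so that $Lu=Q$ and $\nabla P=Q\nabla u$. Since $Q\ge\lambda u$, integrating \eqref{Eq} gives $\lambda\le\max h$. H\"older's inequality and \eqref{Beta} give $\lambda p^2\int w^\theta(e^w-1)\le2\beta$. Treating the sets $\{u\le1\}$ and $\{u>1\}$ separately, and then using \eqref{Green} for the $L^2$ norm, we obtain
\begin{equation}\label{Bounds}
\lambda+\int_\Sigma(P+Q+\rho)+\|u\|_{L^2}\le C\,.
\end{equation}
For $a\in\Sigma$ and $0<r\le r_0$, define
$$M_a(r)=\int_{D_r(a)}Q\,,\qquad\Pi_a(r)=\int_{D_r(a)}P\,,$$
$$\Lambda_a(r)=\frac1{2\pi}\int_{D_r(a)}Q\ln\frac r{|z|}=\int_0^r\frac{M_a(s)}{2\pi s}\,ds\,.$$
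Let $\bar u_a(r)$ be the mean of $u$ over the circle $\partial D_r(a)$, taken in the coordinate $z$. Green's formula in the disc gives
\begin{equation}\label{Mean}
\bar u_a(r)=u(a)-\Lambda_a(r)+O(r)\,,
\end{equation}
where the term $hu$ is estimated by the Cauchy-Schwarz inequality and \eqref{Bounds}.

The first estimate is a one-sided Harnack inequality. It rests on the fact that $Lw$ is bounded in $L^1$, while $u$ is almost superharmonic.

\begin{lem}\label{LemHarnack}
Suppose that $s^2\rho\le C_0$ in $B_s(a)$. Then, with $C$ depending also on $C_0$,
$$w(a)\le C\ln\Big(2+\frac1s\Big)\,,\qquad w(a)-w(x)\le C\ln\Big(2+\frac{d(a,x)}s\Big)\quad\text{for all }x\in\Sigma\,.$$
\end{lem}

\begin{proof}
We have $Lw=\rho-\nu$, where $\nu=(p-1)(hw+pu^{p-2}|\nabla u|^2)\ge0$. Integrating this equation gives $\int\nu\le\int\rho\le C$. Splitting $\Sigma$ into $B_s(a)$ and its complement, we see that for all $r>0$
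\begin{equation}\label{LogInt}
\int_\Sigma\ln\Big(1+\frac r{d(a,\cdot)}\Big)\rho\le C\ln\Big(2+\frac rs\Big)\,.
\end{equation}
The first claim follows from $w(a)\le\int G(a,\cdot)\rho$ and the case $r=1$.

Now let $r=s+d(a,x)$. If $r\ge r_0$, the second claim follows from the first. Otherwise, let $y\in\partial D_r(x)$. Then $d(a,y)\le3r$, so \eqref{Green} gives
$$G(a,\cdot)-G(y,\cdot)\le C+\ln\Big(1+\frac{3r}{d(a,\cdot)}\Big)\,,$$
and the same holds with $a$ and $y$ exchanged. By Green's representation of $w$ and \eqref{LogInt},
$$u(a)^{p-1}\big(u(a)-u(y)\big)\le\big(w(a)-w(y)\big)_+\le C\ln\Big(2+\frac rs\Big)+\int_\Sigma\ln\Big(1+\frac{3r}{d(y,\cdot)}\Big)\nu\,.$$
The mean of the last integral over $y\in\partial D_r(x)$ is at most $C\int\nu$. Also $\bar u_x(r)\le u(x)+Cr$ by \eqref{Mean}. Using the convexity of $t\mapsto t^p$, we conclude that
$$w(a)-w(x)\le pu(a)^{p-1}\big(u(a)-u(x)\big)\le C\ln\Big(2+\frac rs\Big)+Cr\,u(a)^{p-1}\,.$$
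Finally, $r\,u(a)^{p-1}\le Cr\ln(2+1/s)\le C\ln(2+r/s)$, by the first claim and the inequality $2+1/s\le(2+r/s)(1+1/r)$.
\end{proof}

The second estimate is a Pohozaev identity whose errors involve no derivatives of $u$.

\begin{lem}\label{LemPoh}
Let $a\in\Sigma$, $0<4r\le R\le r_0$ and $\mathcal A=D_R(a)\setminus D_r(a)$. Then
$$\big|M_a(r)^2-8\pi\Pi_a(r)\big|\le C\int_{\mathcal A}\big(P+\|Q\|_{L^1}Q\big)+\frac{Cr}R\big(\|P\|_{L^1}+\|Q\|_{L^1}^2\big)\,.$$
\end{lem}

\begin{proof}
Consider the vector field $X=\chi(|z|/R)\,z$, where the fixed cut-off $\chi$ equals $1$ on $[0,1/2]$ and $0$ on $[1,\infty)$. From $\nabla P=Q\nabla u$ and $u(x)=\int G(x,\cdot)Q$ we get
$$-\int_\Sigma P\operatorname{div}_gX=\int_\Sigma Q\,X\cdot\nabla u=\frac12\iint_{\Sigma\times\Sigma}\mathcal K(x,y)Q(x)Q(y)\,,$$
where $\mathcal K(x,y)=X(x)\cdot\nabla_xG(x,y)+X(y)\cdot\nabla_yG(x,y)$. The left-hand side equals $-(2+O(r))\Pi_a(r)+O(\int_{\mathcal A}P)$. In the chart, identifying points with their coordinates,
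$$\mathcal K(x,y)=-\frac{(X(x)-X(y))\cdot(x-y)}{2\pi|x-y|^2}+O\big(|X(x)|+|X(y)|\big)\,.$$
The Lipschitz constant of $X$ does not depend on $R$. Together with \eqref{Green}, this shows that $\mathcal K$ is uniformly bounded on $\Sigma\times\Sigma$, and we use this bound when one of the two points lies in $\mathcal A$. If both lie in $D_r(a)$, then $\mathcal K=-\frac1{2\pi}+O(r)$. If one lies in $D_r(a)$ and the other outside $D_R(a)$, then $\mathcal K=O(r/R)$ by \eqref{Green}. If both lie outside $D_R(a)$, then $\mathcal K=0$. Adding these contributions proves the lemma.
\end{proof}

\section{Blow-up analysis: near a single bubble}

In this section and the next two, we consider a sequence such that
\begin{equation}\label{Hyp}
u_n\in\Cr_{p_n,\beta_n}\,,\qquad p_n\to p_0\in[1,2]\,,\qquad\beta_n\to\beta_0<\infty\,,\qquad\max_\Sigma u_n\to\infty\,.
\end{equation}
We omit the index $n$ and pass to subsequences freely. The constants $C,c>0$ do not depend on $n$.

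\begin{prop}\label{PropSelect}
There are $N\ge1$ sequences of points $x_1,\dots,x_N$ with the following properties, where $\gamma_i=u(x_i)$, $\mu_i=(8/\rho(x_i))^{1/2}$ and $\delta(x)=\min_id(x,x_i)$.
\begin{enumerate}
\item[(i)] $\gamma_i\to\infty$, $\mu_i\le e^{-c\gamma_i^p}$, and $d(x_i,x_j)/\mu_i\to\infty$ for $j\ne i$.
\item[(ii)] In the chart at $x_i$, $w(\mu_iz)-\gamma_i^p\to-2\ln(1+|z|^2)$ locally uniformly in $\R^2$.
\item[(iii)] $\delta^2\rho\le C$ in $\Sigma$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $x_1$ be a maximum point of $u$, and hence of $\rho$. Lemma \ref{LemHarnack} with $s=1$ shows that $\rho(x_1)\to\infty$. Suppose that $x_1,\dots,x_l$ have been chosen and satisfy (i) and (ii), and let $\delta_l$ be the distance to these points. If $\delta_l^2\rho$ is bounded, we stop. Otherwise we let $x_{l+1}$ be a maximum point of $\delta_l^2\rho$, along a subsequence where the maximum tends to infinity. Then $\delta_l(x_{l+1})/\mu_{l+1}\to\infty$. Also $d(x_i,x_{l+1})/\mu_i\to\infty$ for $i\le l$, because by (ii) the function $\delta_l^2\rho$ is bounded in $D_{A\mu_i}(x_i)$ for every fixed $A$.

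Let $a$ be the point just chosen, $x_1$ or $x_{l+1}$, with parameters $\gamma$ and $\mu$. Then $\mu\to0$, so $\gamma\to\infty$ because $\lambda\le C$. By maximality, $\rho\le(1+o(1))\rho(a)$ in $D_{A\mu}(a)$ for each fixed $A$. Hence $W=w(\mu\,\cdot)-\gamma^p\le o(1)$ locally uniformly. Lemma \ref{LemHarnack} with $s=\mu$ gives $\mu\le e^{-c\gamma^p}$ and $W\ge-C\ln(2+|z|)$. So the function $v=p\gamma^{p-1}(u(\mu\,\cdot)-\gamma)$ equals $W+o(1)$, is locally bounded, and satisfies
$$\Delta v=p\gamma^{p-1}\mu^2V(Q-hu)=8e^v+o(1)$$
locally uniformly. By elliptic estimates, $v$ converges in $C^1_{loc}$ to a solution of $\Delta v_0=8e^{v_0}$ in $\R^2$ with $v_0\le v_0(0)=0$, and $\int e^{v_0}<\infty$ by \eqref{Bounds}. Chen and Li \cite{CL} proved that every solution with $\int e^{v_0}<\infty$ has the form $2\ln\frac{b}{1+b^2|z-z_0|^2}$. This gives (ii).

For fixed $A$, the discs $D_{A\mu_i}(x_i)$ are disjoint for large $n$, and each carries a fixed amount of $\int\rho$. By \eqref{Bounds}, the process stops after finitely many steps.
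\end{proof}

We order the points so that $\gamma_1\ge\dots\ge\gamma_N$, and write $M_i,\Pi_i,\Lambda_i,\bar u_i$ for the quantities centered at $x_i$. Set
$$m_i=\frac{8\pi}{p\gamma_i^{p-1}}\,,\qquad T_i=\frac p2\gamma_i^p\,,\qquad t_i(r)=\ln\Big(1+\frac{r^2}{\mu_i^2}\Big)\,.$$
Then $m_iT_i=4\pi\gamma_i$, $\pi\mu_i^2Q(x_i)=m_i$ and $\pi\mu_i^2P(x_i)=m_i^2/(8\pi)$. By (ii), for each fixed $A$,
\begin{equation}\label{Core}
\frac{M_i(A\mu_i)}{m_i}\to\frac{A^2}{1+A^2}\,,\qquad\frac{8\pi\Pi_i(A\mu_i)}{m_i^2}\to\frac{A^2}{1+A^2}\,.
\end{equation}
The definition of $\mu_i$ reads
\begin{equation}\label{Scale}
\ln\mu_i^{-2}=\gamma_i^p+2(p-1)\ln\gamma_i+\ln(\lambda p^2/8)\,.
\end{equation}

The next lemma converts a lower bound on $\Lambda_i$ into a pointwise upper bound on $w$.

\begin{lem}\label{LemPoint}
Let $0<r\le r_0$ and $x\in\partial D_r(x_i)$, with $\delta(x)\ge r/4$. Suppose that $\Lambda_i(r)\ge\frac{m_i}{4\pi}(\tau-C_0)$ and $0\le\tau\le T_i+C_0$. Then, with $C$ depending also on $C_0$,
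\begin{equation}\label{Point}
w(x)\le\gamma_i^p\Big(1-\frac\tau{T_i}\Big)_+^p+C\le\gamma_i^p-2\tau+\theta\frac{\tau^2}{T_i}+2C\,.
\end{equation}
\end{lem}

\begin{proof}
Let $y$ be a minimum point of $u$ on $\partial D_r(x_i)$. By (iii), Lemma \ref{LemHarnack} applies at $x$ with $s=\delta(x)/2$. It gives $w(x)\le w(y)+C$ and $w(y)\le w(x)\le C\ln(2+1/r)$. By \eqref{Mean},
$$u(y)\le U+C\gamma_i^{1-p}+Cr\,,\qquad\text{where }U=\gamma_i(1-\tau/T_i)_+\,.$$
In particular $u(y)\le C\gamma_i$. The two upper bounds on $u(y)$ and convexity give
$$w(y)-U^p\le pu(y)^{p-1}\big(u(y)-U\big)\le Cu(y)^{p-1}\big(\gamma_i^{1-p}+r\big)\le C\,.$$
This is the first inequality. The second follows from $(1-s)^p\le(1-s)(1-(p-1)s)$ for $s=\tau/T_i\in[0,1]$. When $1\le s\le1+C_0/T_i$, the right-hand side of this last inequality is $O(\gamma_i^{-p})$, which also suffices.
\end{proof}

The following proposition is the heart of the proof.

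\begin{prop}\label{PropKey}
There is $K\ge8$ such that, for every $i$, the radius $r_i=\mu_i\gamma_i^K$ satisfies:
\begin{enumerate}
\item[(a)] $M_i(r_i)^2=8\pi\Pi_i(r_i)\big(1+O(\gamma_i^{-6})\big)$;
\item[(b)] $d(x_i,x_j)/r_i\to\infty$ for $j\ne i$;
\item[(c)] $-C(1+t_i(|z|))\le w-\gamma_i^p\le-\frac32t_i(|z|)+C$ in $D_{r_i}(x_i)$.
\end{enumerate}
Moreover,
\begin{equation}\label{Flux}
\Lambda_i(r)\ge\frac{m_i}{4\pi}\big(t_i(r)-C\big)\quad\text{for all }0<r\le r_0\,.
\end{equation}
\end{prop}

\begin{proof}
We may assume that each ratio $\ln(d(x_i,x_j)/\mu_i)/\ln\gamma_i$, $j\ne i$, converges in $[0,\infty]$. Fix $K\ge8$ larger than all the finite limits, and set $R_i=\mu_i\gamma_i^{2K}$, which tends to $0$ by (i). For each $j\ne i$, either $d(x_i,x_j)=o(r_i)$ or $d(x_i,x_j)/R_i\to\infty$. We argue by induction on $i$, so we assume that \eqref{Flux} holds for all smaller indices. Write $M=M_i(r_i)$ and $\Pi=\Pi_i(r_i)$.

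\smallskip
\noindent\emph{Proof of} (a). By \eqref{Core}, $M_i(2\mu_i)\ge\frac34m_i$, so that $\Lambda_i(r)\ge\frac{m_i}{4\pi}(\frac34t_i(r)-C)$ for all $r\le r_0$. For $r\le R_i$ we have $t_i(r)=O(\ln\gamma_i)$. Lemma \ref{LemPoint} with $\tau=\frac34t_i(r)$ then shows that, at every point of $D_{R_i}(x_i)$ where $\delta\ge|z|/4$,
\begin{equation}\label{Crude}
w\le\gamma_i^p-\tfrac32t_i(|z|)+C\,,\quad\text{and hence}\quad\frac P{m_i^2}+\frac Q{m_i}\le\frac{C\mu_i}{(\mu_i+|z|)^3}\,.
\end{equation}
By the choice of $K$, this applies throughout the annulus $r_i\le|z|<R_i$, where the integrals of $P$ and $Q$ are therefore $O(\gamma_i^{-K})$. Lemma \ref{LemPoh} and \eqref{Bounds} give $M^2=8\pi\Pi+O(\gamma_i^{-K})$. Since $\Pi\ge cm_i^2\ge c\gamma_i^{-2}$, we get (a).

\smallskip
\noindent\emph{Proof of} (b). Lemma \ref{LemHarnack} at $x_i$ with $s=\mu_i$ gives the lower bound in (c) in all of $D_{R_i}(x_i)$. Thus $u\ge(1-o(1))\gamma_i$ there, so $8\pi P\le(1+o(1))m_iQ$. By (a),
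$$M^2\le(1+o(1))m_iM\,,\qquad\text{that is,}\qquad M\le(1+o(1))m_i\,.$$
Suppose that $d(x_i,x_j)=o(r_i)$ for some $j\ne i$. By (i), for every fixed $A$, the discs $D_{A\mu_i}(x_i)$ and $D_{A\mu_j}(x_j)$ are disjoint and contained in $D_{r_i}(x_i)$. Then \eqref{Core} gives $M\ge(1-o(1))(m_i+m_j)$, whence $m_j=o(m_i)$. In particular $\gamma_j>\gamma_i$, so $j<i$ and \eqref{Flux} holds for $j$. By \eqref{Scale},
$$t_j(r_i)\ge\ln\frac{\mu_i^2}{\mu_j^2}\ge\gamma_j^p-\gamma_i^p\ge T_j-\gamma_i^p\,.$$
The circle $\partial D_{r_i}(x_j)$ lies in $D_{R_i}(x_i)$. Using \eqref{Mean} and $m_jT_j=4\pi\gamma_j$, we obtain
$$(1-o(1))\gamma_i\le\bar u_j(r_i)\le\frac{m_j}{4\pi}\big(\gamma_i^p+C\big)+o(1)=o(m_i\gamma_i^p)+o(1)=o(\gamma_i)\,.$$
This contradiction proves (b).

\smallskip
\noindent\emph{Proof of} (c) \emph{and} \eqref{Flux}. By (b), \eqref{Crude} holds in all of $D_{r_i}(x_i)$, which completes (c). In particular $w\le\gamma_i^p+C$ there, so $m_iQ\le8\pi(1+C\gamma_i^{-p})P$. Now (a) gives the reverse bound $M\ge m_i(1-C\gamma_i^{-p})$. It follows that
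$$M_i(s)\ge m_i\Big(1-C\gamma_i^{-p}-C\frac{\mu_i}s\Big)\qquad\text{for }\mu_i\le s\le r_0\,,$$
by \eqref{Crude} when $s\le r_i$ and by monotonicity when $s\ge r_i$. Integrate against $ds/(2\pi s)$ over $[\mu_i,r]$. Since $\ln(1/\mu_i)\le C\gamma_i^p$ by \eqref{Scale}, we get \eqref{Flux} for $r\ge\mu_i$. For $r\le\mu_i$ it is trivial.
\end{proof}

\section{Blow-up analysis: adding up the bubbles}

\begin{thm}\label{ThmQuant}
If \eqref{Hyp} holds, then $\beta_0=4\pi N$, with $N\ge1$ as in Proposition \ref{PropSelect}.
\end{thm}

By \eqref{GreenLow}, $\gamma_i=\int G(x_i,\cdot)Q\ge\Lambda_i(r_0)$. Comparing with \eqref{Flux}, we find
\begin{equation}\label{Pos}
\ln\mu_i^{-2}\le T_i+C\,.
\end{equation}
We cover $\Sigma$ by the cells $\Omega_i=\{x:\delta(x)=d(x,x_i)\}$. On $\Omega_i$ we use the variable $t=t_i(\delta(x))$, which lies in $[0,T_i+C]$ by \eqref{Pos}. We claim that
\begin{equation}\label{Global}
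w\le\gamma_i^p\Big(1-\frac t{T_i}\Big)_++C\,,\qquad P\le\frac{Cm_i^2}{\mu_i^2}\,e^{-2t+\theta t^2/T_i}\qquad\text{in }\Omega_i\,.
\end{equation}
Both bounds follow from \eqref{Point} with $\tau=t$. In $\Omega_i\cap D_{r_0}(x_i)$, \eqref{Point} holds by \eqref{Flux}, because $t=t_i(|z|)+O(1)$. In the rest of $\Omega_i$ we have $\delta\ge r_0/2$, so $w\le C$ by (iii) and Lemma \ref{LemHarnack}, and \eqref{Point} holds there too.

\begin{Step}\label{StepNeck}
We have
\begin{equation}\label{BetaSum}
\beta=(4\pi+o(1))\Big(\sum_i\gamma_i^{2-2p}\Big)^{1-\theta}\Big(\sum_i\gamma_i^{2-p}\Big)^\theta\,.
\end{equation}
\end{Step}

\begin{proof}
The image of $dv_g$ under $t$ is at most $C\mu_i^2e^t\,dt$, and $t\ge t_A:=\ln(1+A^2/4)$ outside $D_{A\mu_i}(x_i)$. So \eqref{Global} gives
\begin{align*}
\int_{\Omega_i\setminus D_{A\mu_i}(x_i)}P&\le Cm_i^2\int_{t_A}^{T_i+C}e^{-t+\theta t^2/T_i}\,dt\,,\\
\int_{\Omega_i\setminus D_{A\mu_i}(x_i)}wP&\le Cm_i^2\gamma_i^p\int_{t_A}^{T_i+C}\frac{(T_i-t)_++1}{T_i}\,e^{-t+\theta t^2/T_i}\,dt\,.
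\end{align*}
Since $\theta\le1$, the exponent is at most $-\frac12\min\{t,T_i-t\}+C$. Hence the first integral on the right is bounded, and the second is at most $C(e^{-t_A/2}+1/T_i)$. If $p_0<2$, the exponent is at most $-ct$, and the first integral is at most $Ce^{-ct_A}$.

In $D_{A\mu_i}(x_i)$ we use \eqref{Core}, together with $w=(1+o(1))\gamma_i^p$ and $\lambda=o(P)$. Note also that $P\ge\lambda$ everywhere. Letting $n\to\infty$ and then $A\to\infty$, we obtain
$$\int_\Sigma wP=(1+o(1))\sum_i\gamma_i^p\frac{m_i^2}{8\pi}\,,\qquad\int_\Sigma(P-\lambda)=\kappa\sum_i\frac{m_i^2}{8\pi}\,,$$
where $c\le\kappa\le C$, and $\kappa\to1$ if $p_0<2$. If $p_0=2$, then $1-\theta\to0$. In both cases $\kappa^{1-\theta}\to1$. Now \eqref{BetaSum} follows from \eqref{Beta}, which reads
\begin{equation}\label{BetaP}
\beta=\frac{p^2}2\Big(\int_\Sigma(P-\lambda)\Big)^{1-\theta}\Big(\int_\Sigma wP\Big)^\theta\,.\qedhere
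\end{equation}
\end{proof}

\begin{Step}\label{StepHeights}
We have $(\gamma_1/\gamma_N)^{2-p}\to1$.
\end{Step}

\begin{proof}
Insert \eqref{Pos} for $i=1$, and $\mu_N\le1$, into \eqref{Scale}. This gives
$$\Big(1-\frac p2\Big)\gamma_1^p\le\ln\frac1\lambda+C\le2\gamma_N^p\,,\qquad\text{so}\qquad(2-p)\Big(\frac{\gamma_1}{\gamma_N}\Big)^p\le4\,.$$
If $p_0=2$, this proves the claim, since $(4/s)^s\to1$ as $s\to0^+$.

Let $p_0<2$. Then the $\gamma_i$ are comparable with each other, and so are the $m_i$. By \eqref{Global},
\begin{equation}\label{Fast}
\frac P{m_i^2}+\frac Q{m_i}\le\frac C{\mu_i^2}\,e^{-(1+c)t}\quad\text{in }\Omega_i\,.
\end{equation}
With \eqref{Core}, this shows that $Q$ and $8\pi P$ concentrate at the points $x_j$, with masses $(1+o(1))m_j$ and $(1+o(1))m_j^2$ respectively. We may assume that the $x_j$ converge. Fix $i$, let $S$ be the set of $j$ such that $d(x_i,x_j)\to0$, and fix $R\le r_0$ with $d(x_i,x_j)\ge4R$ for $j\notin S$. For every fixed $r\le R/4$, Lemma \ref{LemPoh} at $x_i$ gives
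$$\Big(\sum_{j\in S}m_j\Big)^2-\sum_{j\in S}m_j^2\le\Big(\frac{Cr}R+o(1)\Big)m_i^2\,.$$
Taking $r$ small, we get $S=\{i\}$. So the points $x_j$ stay apart, and $G(x_i,\cdot)$ is bounded outside $\Omega_i$. Then \eqref{Green} and \eqref{Fast} give
$$\gamma_i=\int_\Sigma G(x_i,\cdot)Q=(1+o(1))\frac{m_i}{4\pi}\ln\mu_i^{-2}+O(m_i)\,.$$
Thus $\ln\mu_i^{-2}=(1+o(1))T_i$, and \eqref{Scale} becomes $\ln(1/\lambda)=(1-p_0/2+o(1))\gamma_i^p$. Since this holds for every $i$, we have $\gamma_1/\gamma_N\to1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmQuant}]
The product of the last two factors in \eqref{BetaSum} lies between $N(\gamma_N/\gamma_1)^{(2-p)\theta}$ and $N(\gamma_1/\gamma_N)^{(2-p)\theta}$. By Step \ref{StepHeights}, it tends to $N$.
\end{proof}

\section{The critical levels $\beta\in4\pi\N^\star$}

\begin{thm}\label{ThmAbove}
If \eqref{Hyp} holds with $p_0>1$, then $\beta_n>\beta_0$ for all large $n$. More precisely, along the subsequence selected above,
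\begin{equation}\label{Expansion}
\beta\ge4\pi N+4\pi\sum_{i=1}^N\frac{4(p-1)+o(1)}{p^2\gamma_i^{2p}}\,.
\end{equation}
\end{thm}

\begin{proof}
Our analysis applies to any subsequence, so by Theorem \ref{ThmQuant} it is enough to prove \eqref{Expansion}. The discs $D_i=D_{r_i}(x_i)$ are disjoint by Proposition \ref{PropKey}(b). By \eqref{BetaP} and H\"older's inequality for finite sums,
$$\beta\ge\sum_ib_i\,,\qquad b_i=\frac{p^2}2\Big(\int_{D_i}(P-\lambda)\Big)^{1-\theta}\Big(\int_{D_i}wP\Big)^\theta\,.$$
Fix $i$ and write $\gamma=\gamma_i$, $M=M_i(r_i)$, $\Pi=\Pi_i(r_i)$ and $\alpha=\theta/2=(p-1)/p$. Let $\langle\,\cdot\,\rangle$ denote the mean over $D_i$ for the probability measure $P\,dv_g/\Pi$. By Proposition \ref{PropKey}(c), $w=(1+o(1))\gamma^p$ uniformly in $D_i$, and so $\lambda/P\le e^{-\gamma/2}$ there. Since $M=p\Pi\langle w^\alpha\rangle$, Proposition \ref{PropKey}(a) gives
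\begin{equation}\label{Jensen}
b_i=\big(1+O(\gamma^{-6})\big)\frac{p^2}2\,\Pi\,\langle w\rangle^{2\alpha}=4\pi\big(1+O(\gamma^{-6})\big)\left(\frac{\langle w\rangle^\alpha}{\langle w^\alpha\rangle}\right)^2.
\end{equation}
The last ratio is at least $1$ by H\"older's inequality, and it remains to measure the gap. Taylor's formula for $s\mapsto s^\alpha$ at $\langle w\rangle$ gives
$$\frac{\langle w^\alpha\rangle}{\langle w\rangle^\alpha}=1-\frac{\alpha(1-\alpha)+o(1)}{2\gamma^{2p}}\,\big\langle(w-\langle w\rangle)^2\big\rangle\,.$$
By Proposition \ref{PropSelect}(ii), Proposition \ref{PropKey}(c) and dominated convergence, the variance of $w$ tends to that of $2\ln(1+|z|^2)$ for the measure $\pi^{-1}(1+|z|^2)^{-2}dz$ on $\R^2$. For this measure, $\ln(1+|z|^2)$ has law $e^{-t}dt$ on $(0,\infty)$, so the limit is $4$. Since $\gamma^{-6}=o(\gamma^{-2p})$, \eqref{Jensen} becomes
$$b_i=4\pi\Big(1+\frac{4\alpha(1-\alpha)+o(1)}{\gamma^{2p}}\Big)\,.$$
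As $\alpha(1-\alpha)=(p-1)/p^2$, summing over $i$ gives \eqref{Expansion}.
\end{proof}

\begin{rem}
Inequality \eqref{Expansion}, with the same constant, is the one obtained in \cite{DMMT} for fixed $p$ by expanding radial solutions. Formula \eqref{Jensen} explains why no term of order $\gamma_i^{-p}$ appears, and why the correction vanishes for $p=1$.
\end{rem}

\section*{Proof of Theorems \ref{ThmSub} and \ref{ThmMain}}

Let $p\in[1,2]$ and $\beta>0$, with $\beta\notin4\pi\N^\star$ if $p=1$. We claim that any sequence $u_n\in\Cr_{p_n,\beta_n}$ with $p_n\to p$, $\beta_n\to\beta$ and $\beta_n\le\beta$ has a subsequence converging in $C^2$ to an element of $\Cr_{p,\beta}$.

By Theorems \ref{ThmQuant} and \ref{ThmAbove}, the functions $u_n$ are uniformly bounded, and $\lambda_n\le\max h$. By elliptic estimates, along a subsequence, $\lambda_n\to\lambda$ and $u_n\to u$ in $C^1$. From \eqref{Beta} we get $\beta_n\le C\lambda_n\max u_n^{p_n}$, so $\lambda>0$ and $u\not\equiv0$. Consequently
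$$\min_\Sigma u_n\ge(\inf G)\int_\Sigma Lu_n=(\inf G)\int_\Sigma hu_n\ge c>0\,.$$
The right-hand sides of \eqref{Eq} are therefore bounded in $C^1$, and Schauder estimates give convergence in $C^2$. Both \eqref{Eq} and \eqref{Beta} pass to the limit, which proves the claim.

Taking $(p_n,\beta_n)=(p,\beta)$ shows that $\Cr_{p,\beta}$ is compact. To see that it is non-empty, choose $p_n\in(1,2)$ with $p_n\to p$. By Theorem \ref{ThmVar}, there are $\beta_n\in(\beta-1/n,\beta)$ and $u_n\in\Cr_{p_n,\beta_n}$. The claim then provides an element of $\Cr_{p,\beta}$. \qed

\end{document}
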